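\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hl}{\mathcal{H}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Periodic mBO equation in almost critical spaces]{Well-posedness in almost critical spaces for the periodic modified Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modified Benjamin-Ono equation on the torus is shown to be locally well-posed, for data of any size, in the Fourier-Lebesgue spaces $\FL^{s,p}$ with $s\ge 1/2$ and $2\le p<\infty$. The spaces $\FL^{1/2,p}$ contain the energy space and come arbitrarily close to the critical scaling. In the defocusing case generic data give global solutions. The proof combines a normal form with a frequency localized gauge transform.
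\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, main results and notations}

We consider real-valued solutions of the modified Benjamin-Ono (mBO) equation
\begin{equation}\label{mBO}
\begin{cases}
\partial_tu+\Hl\partial_x^2u=\mp u^2u_x,\qquad (t,x)\in\R\times\T,\\
u(0,x)=u_0(x).
\end{cases}
\end{equation}
Here $\T=\R/2\pi\Z$, and the Hilbert transform $\Hl$ has symbol $-i\sgn(k)$. The upper sign is the defocusing one. Equation \eqref{mBO} is the cubic version of the internal wave model of Benjamin \cite{Ben} and Ono \cite{Ono}. Its smooth solutions conserve
\begin{equation}\label{cons}
\int_\T u\,dx,\qquad \int_\T u^2\,dx,\qquad \int_\T\Bigl(\frac12u\Hl u_x\pm\frac1{12}u^4\Bigr)dx .
\end{equation}
The energy space is therefore $H^{1/2}$, while the dilation $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$ singles out $L^2$ as the critical space.

For the quadratic equation on the torus, the gauge transform of Tao \cite{Tao} led to well-posedness in $L^2$ \cite{Mol}, and complete integrability has since given the whole subcritical range \cite{GKT}. Equation \eqref{mBO} is not known to be integrable, and its well-posedness theory has remained half a derivative above scaling. On the line, Kenig and Takaoka \cite{KT} reached $H^{1/2}$, and Guo \cite{Guo} proved a priori bounds in $H^s$ for $s>1/4$. On the torus, Molinet and Ribaud \cite{MR} treated $H^1$. Guo, Lin and Molinet \cite{GLM} then proved local well-posedness in $H^s$ for $s\ge1/2$, with global solutions in the defocusing case. Kishimoto \cite{Kis} added unconditional uniqueness for $s>1/2$. Below the energy space, Schippa \cite{Sch} obtained a priori bounds and existence in $H^s(\T)$ for $s>1/4$ by a compactness argument, which gives neither uniqueness nor continuous dependence. We know of no well-posedness result for \eqref{mBO} in a space larger than $H^{1/2}(\T)$.

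Our aim is to prove well-posedness in the Fourier-Lebesgue spaces, with norm
\[
\norm{f}_{\FL^{s,p}}=\norm{\jb{k}^s\hat f(k)}_{\ell^p(\Z)} .
\]
The space $\FL^{1/2,p}$ equals $H^{1/2}$ for $p=2$, grows with $p$, and scales like $H^{1/p}$. So the range $2\le p<\infty$ fills the gap between the energy space and the critical scaling. As in \cite{MR,GLM}, we first remove a transport term. Put $\sigma=\mp\frac12$, let $P_cf$ be the mean value of $f$, and let $P_{\ne c}=I-P_c$. The change of unknown $u(t,x)\mapsto u(t,x-2\sigma tP_c(u_0^2))$ turns \eqref{mBO} into
\begin{equation}\label{mBO2}
\partial_tu+\Hl\partial_x^2u=2Vu_x,\qquad V=\sigma P_{\ne c}(u^2),\qquad u(0)=u_0 .
\end{equation}
Our main result is the following.

\begin{thm}\label{thm}
Let $2\le p<\infty$ and $R>0$. There is $T=T(p,R)>0$ such that the following holds for every $s\ge1/2$. Let $\mathcal B^s$ be the set of real $u_0\in\FL^{s,p}$ with $\norm{u_0}_{\FL^{1/2,p}}<R$, with the topology of $\FL^{s,p}$.
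\begin{itemize}
\item[(a)] For smooth $u_0\in\mathcal B^s$ the smooth solution of \eqref{mBO} exists on $[-T,T]$. The solution map has a unique continuous extension
\[
\mathcal B^s\longrightarrow C([-T,T];\FL^{s,p})\cap L^4([-T,T]\times\T),
\]
and its values solve \eqref{mBO} in the sense of distributions.
\item[(b)] The same is true for \eqref{mBO2}, whose solutions moreover satisfy
\[
\sup_{|t|\le T}\norm{u_1(t)-u_2(t)}_{\FL^{1/2,p}}\le C(p,R)\norm{u_1(0)-u_2(0)}_{\FL^{1/2,p}} .
\]
\item[(c)] In the defocusing case, the real data whose solution extends to all times form a dense $G_\delta$ subset of $\FL^{s,p}$, which contains all data of finite energy.
\end{itemize}
\end{thm}

For $p=2$ we recover the flow constructed in \cite{GLM}. Taking $p$ large, we can treat any $u_0$ with $|\hat u_0(k)|\les\jb k^{-1/2-\varepsilon}$ for some $\varepsilon>0$. Examples are step functions and the unbounded functions $|\sin(x/2)|^{-\alpha}$ for all $0<\alpha<1/2$, that is, up to the threshold of square integrability. For $\alpha\ge1/4$ these functions are outside the range of the existence theorem of \cite{Sch}. Since $H^{1/2}$ is meagre in $\FL^{1/2,p}$ for $p>2$, the generic global solution in (c) has infinite energy when $s=1/2$ and $p>2$.

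Uniqueness in Theorem \ref{thm} means that $u$ is the only limit of smooth solutions. We do not claim unconditional uniqueness, nor well-posedness in the whole of $H^s$ for some $s<1/2$. In fact, Lipschitz dependence fails below $s=1/2$ for every $p$.

\begin{proposition}\label{sharp}
Let $2\le p<\infty$, $0\le s<1/2$ and $T>0$. The solution map of \eqref{mBO2}, acting on smooth data with values in $C([0,T];\FL^{s,p})$, is not uniformly continuous on any neighbourhood of $0$ in $\FL^{s,p}$.
\end{proposition}

The closest analogue of Theorem \ref{thm} concerns the periodic derivative nonlinear Schr\"odinger equation
\begin{equation}\label{dNLS}
i\partial_tu+\partial_x^2u=i(|u|^2u)_x .
\end{equation}
Its well-posedness in $\FL^{1/2,p}$ is due to Herr \cite{Herr} for $p=2$, to Gr\"unrock and Herr \cite{GH} for $p<4$, and to Deng, Nahmod and Yue \cite{DNY} for all $p<\infty$. The trilinear estimate in Bourgain spaces is false for $p\ge4$ \cite{GH}, and \cite{DNY} replaces it with a paracontrolled ansatz. All three papers start from a gauge transform that turns \eqref{dNLS} into a closed polynomial equation. For \eqref{mBO2} the gauge transform only gives a system, in which $u$ and the gauge factor remain \cite{GLM,Kis}.

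Let us describe the proof. For each dyadic frequency $N$ we use the unknown
\[
v_N=e^{-iF_N}\bigl(P_N^+u-B_N(u)\bigr),
\]
where $F_N$ is the low frequency part of $\partial_x^{-1}V$ and $B_N$ is a cubic normal form. Frequency dependent gauges for mBO go back to \cite{KT}. A partial normal form followed by such a gauge was used by Ifrim and Tataru \cite{IT} for the quadratic equation. Three points allow us to reach all $p<\infty$.

First, we truncate $V$ and not $u$ in the gauge. This preserves the local conservation law for $u^2$, so the quartic part of $\partial_tF_N$ contains no derivative. The price is a potential created by frequencies much larger than $N$. Because the normal form comes before the gauge, this potential acts exactly on $v_N$.

Second, $B_N$ gains a full derivative on its largest frequency, and the cubic terms that it leaves are gauge covariant to leading order. So nearly all errors are dominated, coefficient by coefficient, by $u^5$ times gauge factors.

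Third, we do not put $u$ in a Bourgain space. We only ask that its space-time Fourier transform be dominated by that of a gauge factor times a function in a Bourgain space. One quintic estimate then controls the errors. We prove it by a divisor count in which paired frequencies are set apart, as in \cite{DNY}. To recover $u$ from the $v_N$ for large data, we treat low and high frequencies separately, as in \cite{GLM}.

\subsection{Notations}
We fix $2\le p<\infty$, with conjugate exponent $p'$, and set
\[
\delta=\frac1{4p},\qquad b=1-2\delta,\qquad\text{so that}\quad \frac1{p'}=1-4\delta .
\]
Implicit constants may depend on $p$. We write $C(\cdot)$ for nondecreasing functions that depend only on $p$. The letters $K,M,N$ range over $\{1,2,4,\dots\}$, and $\jb k=1+|k|$. The Fourier transforms $\hat f(k)$ in space and $\tilde f(\tau,k)$ in space-time are normalized so that products become convolutions. We abbreviate $\norm{u_0}=\norm{u_0}_{\FL^{1/2,p}}$.

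Fix a real $\varphi\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\Z}\varphi(2^{-j}\xi)^2=1$ for $\xi>0$. Fix an even $\chi\in C_c^\infty((-2^{-9},2^{-9}))$ with $0\le\chi\le1$ and $\chi(0)=1$. With $\psi(\xi)=\sqrt{2\xi}\,\varphi(\xi)$, put
\[
\phi_N(k)=\varphi(k/N)^2,\quad \psi_N(k)=\psi(k/N),\quad \chi_N(k)=\chi(k/N),\quad P_N^+=\phi_N(D).
\]
For $k\ge1$ we have $\sum_N\phi_N(k)=1$ and $\sum_NN\psi_N(k)^2=2k$. The sharp projections on $N/8\le|k|\le8N$, on $|k|<a$ and on $|k|\ge a$ are $\Pi_N$, $\Pi_{<a}$ and $\Pi_{\ge a}$. The multiplier $\Lambda_N$ has symbol $\min(1,\jb k/N)$.

We use the norms
\[
\norm f_{X^{s,\theta}}=\norm{\jb k^s\jb{\tau+k^2}^\theta\tilde f}_{\ell^p_kL^p_\tau},\qquad
\norm f_{Z^s}=\norm{\jb k^s\tilde f}_{\ell^p_kL^1_\tau},
\]
and, for sequences $\bv=(v_N)$,
\[
\norm{\bv}_{\bX^\theta}=\Bigl(\sum_NN^{p/2}\norm{v_N}_{X^{0,\theta}}^p\Bigr)^{1/p}.
\]
Let $\A=\mathbb C\oplus Z^1$ be $Z^1$ with the constants adjoined. The solution will lie in the space $Y$ defined by
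\[
\norm u_Y=\inf\sum_j\norm{g_j}_\A\norm{f_j}_{X^{1/2,b}},
\]
where the infimum is over countable families such that
\[
\tilde g_j\ge0,\qquad\tilde f_j\ge0,\qquad|\tilde u|\le\sum_j\bigl(g_j(f_j+\bar f_j)\bigr)^{\sim} .
\]
All these norms are monotone in the modulus of the Fourier transform. The spaces $Z^s$, $\A$ and $Y$ are invariant under conjugation. A subscript $T$ denotes the space of restrictions to $[-T,T]$, with the infimum norm.

Finally, we use Cauchy's method of majorants. A \emph{series} is a sum $\mathcal P=\sum_{d\ge0}\mathcal P_d$, where
\[
\widehat{\mathcal P_d(u)}(k)=\sum_{k_1+\dots+k_d=k}m_d^{\mathcal P}(k_1,\dots,k_d)\hat u(k_1)\cdots\hat u(k_d)
\]
and the symbols are symmetric. We write $\mathcal P\preceq\mathcal Q$ if $|m_d^{\mathcal P}|\le Cm_d^{\mathcal Q}$, with $C$ independent of $d$ and of the dyadic parameters. This relation is compatible with sums, products and substitution in a multilinear form. It survives the insertion of bounded multilinear symbols on its left side. For real $u$, the function $\overline{\mathcal P(u)}$ is the series with symbols $\overline{m^{\mathcal P}_d(-k_1,\dots,-k_d)}$. Our majorants have even symbols, so they dominate $\overline{\mathcal P}$ together with $\mathcal P$. We denote by $E$ the series
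\[
E=\exp\bigl(j\jb D^{-1}(u^2)\bigr),
\]
where the absolute constant $j\ge1$ may change at each occurrence.

\section{Gauge transform}

In this section $u$ is a smooth real solution of \eqref{mBO2}. Define
\[
V_N=\chi_N(D)V,\qquad F_N=\partial_x^{-1}V_N,\qquad G_N=e^{-iF_N},
\]
where $\partial_x^{-1}$ is the primitive with zero mean. Then $|G_N|=1$ and
\begin{equation}\label{Gmaj}
G_N\preceq E,\qquad \partial_xG_N=-iV_NG_N\preceq Eu^2 .
\end{equation}
By \eqref{mBO2}, $V_t=-2\sigma P_{\ne c}(u\Hl u_{xx})+(V^2)_x$. Hence
\[
-i\partial_tF_N-\partial_xV_N+iV_N^2=\Gamma_N+A_N,\qquad A_N=iV_N^2-i\chi_N(D)P_{\ne c}(V^2),
\]
where $\Gamma_N$ is quadratic in $u$. With input frequencies $k_2,k_3$ and $n=k_2+k_3$, its symbol is
\[
i\sigma\chi_N(n)\one_{n\ne0}\,(\gamma-n),\qquad \gamma(k_2,k_3)=\frac{k_2|k_2|+k_3|k_3|}{k_2+k_3}.
\]
So for any smooth function $r$,
\begin{equation}\label{conj}
(\partial_t-i\partial_x^2)(G_Nr)=G_N\bigl[(\partial_t-i\partial_x^2)r-2V_Nr_x+(\Gamma_N+A_N)r\bigr].
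\end{equation}

The symbol of $2M|\psi_M(D)u|^2$ is
\[
\gamma^M(k_2,k_3)=M\bigl[\psi_M(k_2)\psi_M(-k_3)+\psi_M(-k_2)\psi_M(k_3)\bigr],
\]
and we have
\begin{equation}\label{gamma}
\Bigl|\gamma-\sum_M\gamma^M\Bigr|\les|n|\qquad(n\ne0).
\end{equation}
Indeed, if $k_2k_3\ge0$ then $|\gamma|\le|n|$ and $\gamma^M=0$. If $k_2>0>k_3$ then $\gamma=2k_2-n$, while $\sum_MM\psi_M(k_2)\psi_M(k_2-n)=2k_2+O(|n|)$.

We write $M\not\sim N$ to mean $M\le2^{-5}N$ or $M\ge2^5N$. Put $\gamma_N=\sum_{M\not\sim N}\gamma^M$ and
\[
\Theta_N=2i\sigma\sum_{M\not\sim N}M\chi_N(D)P_{\ne c}|\psi_M(D)u|^2 .
\]
By \eqref{gamma}, the symbol of $\Gamma_N-\Theta_N$ is $O(N)$. We keep the potential $\Theta_N$ aside and apply a normal form to the other cubic terms,
\[
\mathcal C_N(u)=2P_N^+(Vu_x)-2V_NP_N^+u_x+(\Gamma_N-\Theta_N)P_N^+u .
\]

\subsection{The normal form}
For $k=k_1+k_2+k_3$ let
\[
n_j=k-k_j,\qquad k_*=\max(|k|,|k_1|,|k_2|,|k_3|),\qquad \Omega=k|k|-\sum_{j=1}^3k_j|k_j| .
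\]
Since $n_1+n_2+n_3=2k$, we have $\max_j|n_j|\sim k_*$.

\begin{lemma}\label{res}
$|\Omega|$ is comparable to the product of the two smallest numbers among $|n_1|,|n_2|,|n_3|$.
\end{lemma}

\begin{proof}
The integers $-k,k_1,k_2,k_3$ add up to zero, and the $|n_j|$ are the moduli of their pairwise sums. Up to order and a global sign there are two cases, in which all $a_j$ are nonnegative. If the integers are $a_1,a_2,-a_3,-a_4$, then $|\Omega|=2|a_1-a_3||a_1-a_4|$, and the third sum $a_1+a_2$ is the largest. If they are $a_1\ge a_2\ge a_3$ and $-a_1-a_2-a_3$, then
\[
|\Omega|=2(a_1a_2+a_2a_3+a_1a_3)\sim(a_1+a_3)(a_2+a_3).\qedhere
\]
\end{proof}

\begin{lemma}\label{nf}
The cubic form $\mathcal C_N(u)$ is the sum of a form with symmetric symbol $i\Omega m_N$, where
\begin{equation}\label{mN}
|m_N|\les k_*^{-1}\one_{N/4\le k\le4N},
\end{equation}
and of $W_N(u)$, where for complex $f$
\begin{equation}\label{WN}
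\widehat{W_N(f)}(k)=N\sum_{k_1-k_2+k_3=k}(1-\one_{k_1=k}-\one_{k_3=k})\,
w_N\Bigl(\frac{k_1}N,\frac{k_2}N,\frac{k_3}N\Bigr)\hat f(k_1)\overline{\hat f(k_2)}\hat f(k_3).
\end{equation}
The functions $w_N$ are smooth uniformly in $N$ and supported in $[2^{-9},2^9]^3$. They vanish unless $N/4\le k\le4N$.
\end{lemma}

\begin{proof}
We have $2Vu_x=\frac{2\sigma}3(u^3)_x-2\sigma P_c(u^2)u_x$. So the symmetric symbol of $\mathcal C_N$ is $\frac{i\sigma}3c$, where
\[
c=2k\phi_N(k)\Bigl(1-\sum_j\one_{n_j=0}\Bigr)+\sum_j\one_{n_j\ne0}\,\phi_N(k_j)\chi_N(n_j)h_j .
\]
Here $h_1=(\gamma-\gamma_N)(k_2,k_3)-n_1-2k_1$, and $h_2,h_3$ are obtained by permutation. We may assume $N/4\le k\le4N$, since otherwise $c=0$.

Take $\rho\in C_c^\infty((2^{-9},2^9))$ equal to $1$ on $[2^{-8},2^8]$. Let $\varrho$ be the sum of $\rho(k_1/N)\rho(-k_2/N)\rho(k_3/N)$ and its two cyclic permutations. These three terms have disjoint supports. We split $c=(1-\varrho)c+\varrho c$, and first show that $|c|\les|\Omega|/k_*$ wherever $\varrho\ne1$. This gives \eqref{mN}, with $m_N=0$ when $\Omega=0$.

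\smallskip\noindent{\bf 1.} $|n_j|\ge2^{-9}N$ for all $j$. Then $|c|\les N$. Since $\sum n_j=2k$, the two largest $|n_j|$ are both comparable to $k_*$. Hence $|\Omega|\gtrsim Nk_*$.

\smallskip\noindent{\bf 2.} $|n_1|<2^{-9}N$, and $|k_2|,|k_3|$ are both $\le2^{-7}N$ or both $\ge2^7N$. Then $|n_2|\sim|n_3|\sim k_*$, so $|\Omega|\gtrsim|n_1|k_*$. Also $\phi_N(k_2)=\phi_N(k_3)=0$, so that
\[
c=\one_{n_1\ne0}\Bigl[2k\phi_N(k)-2k_1\phi_N(k_1)\chi_N(n_1)+\phi_N(k_1)\chi_N(n_1)(\gamma-\gamma_N-n_1)\Bigr].
\]
The function $k\phi_N(k)$ is Lipschitz uniformly in $N$, and $|1-\chi_N(n_1)|\les|n_1|/N$. Moreover $\gamma_N=\sum_M\gamma^M$ at $(k_2,k_3)$. Thus $|c|\les|n_1|$ by \eqref{gamma}.

\smallskip\noindent{\bf 3.} $|n_1|<2^{-9}N$, and we are not in Case 2. As $n_1=k_2+k_3$, the frequencies $k_2,k_3$ have opposite signs and their moduli lie in $[2^{-8}N,2^8N]$. So does $k_1$. Hence $\varrho=1$.

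\smallskip
By symmetry these cases are exhaustive. It remains to describe $\varrho c$, and by symmetry it suffices to do so when $k_1,k_3>0>k_2$. There $n_2\ne0$, $\phi_N(k_2)=0$ and
\[
h_1=-2n_3-\gamma_N(k_2,k_3),\qquad h_3=-2n_1-\gamma_N(k_1,k_2).
\]
If $n_3=0$ and $\phi_N(k_1)\ne0$, then $|k_2|=k_1\in(N/2,2N)$, so $\gamma_N(k_2,k_3)=0$. Therefore $\phi_N(k_1)h_1$ vanishes when $n_3=0$. Likewise $\phi_N(k_3)h_3$ vanishes when $n_1=0$. It follows that
\[
c=(1-\one_{n_1=0}-\one_{n_3=0})\Bigl[2k\phi_N(k)+\sum_{j=1,3}\phi_N(k_j)\chi_N(n_j)h_j\Bigr].
\]
On the support of the cutoff, the bracket is $N$ times a uniformly smooth function of $(k_1,k_2,k_3)/N$. Changing $k_2$ to $-k_2$ gives \eqref{WN}.
\end{proof}

Let $B_N$ be the trilinear form with symbol $m_N$, and write $B_N(u)=B_N(u,u,u)$. Our new unknown is $\bv=(v_N)$, where
\begin{equation}\label{gauge}
v_N=G_Nr_N,\qquad r_N=P_N^+u-B_N(u).
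\end{equation}
The frequencies of $r_N$ lie in $[N/4,4N]$. On the support of $m_N$ we have $k_*\gtrsim N+|k_2+k_3|$. Hence
\begin{equation}\label{Bmaj}
B_N(u)\preceq\Pi_N\bigl[u\,(N+|D|)^{-1}(u^2)\bigr],\qquad r_N\preceq\Pi_N(Eu),\qquad v_N\preceq E\,\Pi_N(Eu).
\end{equation}

\subsection{The equation for $v_N$}
We first express the dyadic pieces of $u$ through
\[
v_{\sim N}=\sum_{2^{-11}N\le M\le2^{11}N}v_M .
\]

\begin{lemma}\label{rep}
For $\theta\in C_c^\infty((2^{-10},2^{10}))$ we have
\[
G_N\theta(D/N)u-\theta(D/N)v_{\sim N}\preceq\norm\theta_{C^1}N^{-1}Eu^3 .
\]
\end{lemma}

\begin{proof}
Let $u_{\sim N}=\sum P_M^+u$, summed over the same $M$. Then $\theta(D/N)u_{\sim N}=\theta(D/N)u$. For these $M$ we have $|\chi_M(n)-\chi_N(n)|\les|n|/N$. So $F_M-F_N\preceq N^{-1}u^2$, and hence $G_M-G_N\preceq N^{-1}Eu^2$. With \eqref{Bmaj} this gives
\[
v_{\sim N}-G_Nu_{\sim N}=\sum_M\bigl[(G_M-G_N)P_M^+u-G_MB_M(u)\bigr]\preceq N^{-1}Eu^3 .
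\]
Finally, the mean value theorem and \eqref{Gmaj} show that the commutator $[\theta(D/N),G_N]u_{\sim N}$ is $\preceq\norm\theta_{C^1}N^{-1}Eu^3$.
\end{proof}

Put $\zeta_M=\psi_M(D)v_{\sim M}$, and define $H_N=H_N(\bv)$ and $J_N=J_N(u,\bv)$ by
\begin{align}
\hat H_N(k)&=2i\sigma\sum_{M\not\sim N}M\sum_{\substack{k_1-k_2+k_3=k\\ k_2\ne k_3,\ |k_1-k_2|\ge M/4}}
\chi_N(k_3-k_2)\hat v_N(k_1)\overline{\hat\zeta_M(k_2)}\hat\zeta_M(k_3),\label{HN}\\
J_N&=-G_N\Pi_{<N/8}\bigl[(\Pi_{\ge N/8}\overline{G_N})\,W_N(v_{\sim N})\bigr].\label{JN}
\end{align}

\begin{proposition}\label{eqv}
There are series $Q_N(u)\preceq E\,\Lambda_N(Eu^5)$ such that
\begin{equation}\label{sys}
(\partial_t-i\partial_x^2)v_N=W_N(v_{\sim N})+H_N(\bv)+J_N(u,\bv)+Q_N(u).
\end{equation}
\end{proposition}

\begin{proof}
Call a series a remainder if it is $\preceq E\Lambda_N(Eu^5)$. In particular, $G_N\mathcal P$ is a remainder if $\mathcal P\preceq Eu^5$ and $\mathcal P=\Pi_{\ge N/8}\mathcal P$.

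On positive frequencies $\Hl\partial_x^2=-i\partial_x^2$. So Lemma \ref{nf} gives
\[
(\partial_t-i\partial_x^2)B_N(u)=\mathcal C_N(u)-W_N(u)+3B_N(u,u,2Vu_x).
\]
Taking $r=r_N$ in \eqref{conj}, we obtain
\begin{align*}
(\partial_t-i\partial_x^2)v_N={}&G_NW_N(u)+\Theta_Nv_N+G_N\mathcal P_N,\\
\mathcal P_N={}&-3B_N(u,u,2Vu_x)+2V_N\partial_xB_N(u)\\
&-(\Gamma_N-\Theta_N)B_N(u)+A_Nr_N .
\end{align*}

\smallskip\noindent{\bf 1.} \emph{The term $G_N\mathcal P_N$.} We have $2Vu_x\preceq|D|(u^3)$, $\Gamma_N-\Theta_N\preceq Nu^2$ and $A_N\preceq u^4$. By \eqref{mN} and \eqref{Bmaj}, $\mathcal P_N\preceq Eu^5$. The frequencies of $\mathcal P_N$ lie in $[N/8,8N]$, so $G_N\mathcal P_N$ is a remainder.

\smallskip\noindent{\bf 2.} \emph{The term $G_NW_N(u)$.} Take a real $\theta_0\in C_c^\infty((2^{-10},2^{10}))$ equal to $1$ on $[2^{-9},2^9]$, and let $\theta_a(\xi)=\theta_0(\xi)\exp(2\pi i\,2^{-10}a\xi)$. Expanding $w_N$ in a Fourier series, we get
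\[
W_N(f)=N\sum_{\alpha\in\Z^3}w_{N,\alpha}\,\mathcal W\bigl(\theta_{\alpha_1}(D/N)f,\theta_{\alpha_2}(D/N)f,\theta_{\alpha_3}(D/N)f\bigr),
\]
where $|w_{N,\alpha}|\les(1+|\alpha|)^{-10}$ and
\[
\mathcal W(f_1,f_2,f_3)=f_1\bar f_2f_3-P_c(\bar f_2f_3)f_1-P_c(f_1\bar f_2)f_3 .
\]
Since $|G_N|=1$, we have the exact identity
\[
G_N\mathcal W(f_1,f_2,f_3)=\mathcal W(G_Nf_1,G_Nf_2,G_Nf_3).
\]
Both $G_N\theta_a(D/N)u$ and $\theta_a(D/N)v_{\sim N}$ are $\preceq Eu$. By Lemma \ref{rep} their difference is $\preceq\jb aN^{-1}Eu^3$. Replacing one argument at a time and summing in $\alpha$, we find
\[
\mathcal P:=W_N(u)-\overline{G_N}\,W_N(v_{\sim N})\preceq Eu^5 .
\]
The output frequencies of $W_N$ are at least $N/4$, so $G_N\Pi_{<N/8}\mathcal P=J_N$. Hence
\[
G_NW_N(u)=W_N(v_{\sim N})+J_N+G_N\Pi_{\ge N/8}\mathcal P,
\]
and the last term is a remainder.

\smallskip\noindent{\bf 3.} \emph{The term $\Theta_Nv_N$.} We have $|\psi_M(D)u|=|G_M\psi_M(D)u|$. So Lemma \ref{rep} gives
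\[
M\bigl(|\psi_M(D)u|^2-|\zeta_M|^2\bigr)\preceq Eu^3\,\Pi_M(Eu),
\]
and the sum over $M$ of the right side is $\preceq Eu^4$. After we apply $\chi_N(D)P_{\ne c}$ and multiply by $r_N$, all frequencies lie in $[N/8,8N]$. Thus, up to a remainder, $\Theta_Nv_N$ equals
\[
2i\sigma\sum_{M\not\sim N}Mv_N\,\chi_N(D)P_{\ne c}|\zeta_M|^2 .
\]
This is \eqref{HN} without the condition $|k_1-k_2|\ge M/4$.

Consider the terms with $|k_1-k_2|<M/4$. For them $k_1$ and $k$ lie in $(M/4,3M)$. As $M\not\sim N$, this interval is at distance at least $\frac18\max(M,N)$ from $[N/4,4N]$. So only frequencies of $G_N$ of at least that size contribute to $\hat v_N(k_1)$. By \eqref{Gmaj}, this part of $v_N$ is $\preceq\max(M,N)^{-1}Eu^3$. The terms under consideration are therefore
\[
\preceq\sum_M\min(1,M/N)\,\Pi_M(Eu^5)\preceq\Lambda_N(Eu^5).\qedhere
\]
\end{proof}

\subsection{Inverting the transform}
For a dyadic number $K$ let
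\[
u_K=P_cu+2\re u_K^+,\qquad u_K^+=\sum_{N\le K}P_N^+u .
\]
The mean value $P_cu$ is conserved, and
\begin{equation}\label{low}
(\partial_t-i\partial_x^2)u_K^+=\sum_{N\le K}P_N^+(2Vu_x)\preceq Ku^3 .
\end{equation}
For the high frequencies we use $P_N^+u=\overline{G_N}v_N+B_N(u)$. It gives
\begin{equation}\label{high}
u-u_K=2\re\bigl(I_K(u,\bv)+D_K(u)\bigr),
\end{equation}
where
\[
I_K=\sum_{N>K}\overline{G_N}\,\Pi_Nv_N,\qquad
D_K=\sum_{N>K}\bigl[\overline{G_N}\,(I-\Pi_N)(G_Nr_N)+B_N(u)\bigr].
\]
In $(I-\Pi_N)(G_Nr_N)$ we may replace $G_N$ by $\Pi_{\ge N/8}G_N\preceq(N+|D|)^{-1}(Eu^2)$. The projections $\Pi_N$ in \eqref{Bmaj} have bounded overlap, so
\begin{equation}\label{Dmaj}
D_K(u)\preceq Eu\cdot(K+|D|)^{-1}(Eu^2).
\end{equation}

\section{The main estimates and proof of Theorem \ref{thm}}

We now state the estimates for $u$ and $\bv$ and deduce the theorem from them. Throughout, $0<T\le1$.

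\subsection{Linear estimates}
The first lemma is a case of Gr\"unrock's linear estimates \cite{Gr}. We recall the proof.

\begin{lemma}\label{linear}
We have $\norm f_{X_T^{s,b}}\les\norm{f(0)}_{\FL^{s,p}}+T^\delta\norm{(\partial_t-i\partial_x^2)f}_{X_T^{s,-\delta}}$.
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. The free solution is extended by multiplying it by $\eta$. For the Duhamel term, write $\eta_T=\eta(\cdot/T)$ and $\norm h_\theta=\norm{\jb\lambda^\theta\hat h}_{L^p(\R)}$. Working on each mode separately, we need to show that $\norm{\eta_T\int_0^th}_b\les T^\delta$ when $\norm h_{-\delta}=1$. Write $\int_0^th=\int\frac{e^{it\lambda}-1}{i\lambda}\hat h(\lambda)\,d\lambda$. By H\"older's inequality,
\[
\int\min(T,|\lambda|^{-1})|\hat h(\lambda)|\,d\lambda\les T^{3\delta}.
\]
By scaling, $\norm{\eta_T}_b\les T^{-2\delta}$, and $\norm{\eta_T(e^{it\lambda}-1)/\lambda}_b\les T^{1-2\delta}$ for $|\lambda|\le1/T$. This handles the region $|\lambda|\le1/T$, and the term $-1/(i\lambda)$ in the region $|\lambda|>1/T$. What remains is $\eta_Tg$ with $\hat g=\one_{|\lambda|>1/T}\hat h/(i\lambda)$. For this term,
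\[
\norm{\eta_Tg}_b\les\norm{\eta_T}_b\norm{\hat g}_{L^1}+\norm g_b\les T^\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{prod}
Let $0\le s\le1$ and let $B$ be one of $Z^s$, $X^{s,0}$, $\A$, $Y$. Then
\begin{align}
\norm{gf}_B&\les\norm g_\A\norm f_B,\label{p1}\\
\norm{(\Pi_{\ge N/8}g)f}_{X^{0,0}}&\les N^{-4\delta}\norm g_\A\norm f_{X^{0,0}},\label{p2}\\
\norm{f_1f_2}_{Z^\delta}&\les\norm{f_1}_{Z^{1/2-\delta}}\norm{f_2}_{Z^{1/2-\delta}}.\label{p3}
\end{align}
The estimates in the spaces $Z^s$ also hold in $\FL^{s,p}$. Moreover,
\begin{equation}\label{emb}
X^{1/2,b}\hookrightarrow Y\hookrightarrow Z^{1/2}\cap L^4_{t,x},\qquad Z^s\hookrightarrow C_b(\R;\FL^{s,p}).
\end{equation}
\end{lemma}

\begin{proof}
For $Z^s$ and $X^{s,0}$, Young's inequality in $\tau$ reduces the product estimates to estimates in $\FL^{s,p}$. These follow from $\ell^1*\ell^p\subset\ell^p$, as follows. Let $k_1,k_2$ be the frequencies of the two factors. For \eqref{p1} we use
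\[
\jb{k_1+k_2}^s\les\jb{k_2}^s+\jb{k_1}\jb{k_2}^{s-1},\qquad\jb k^{-1}\in\ell^{p'} .
\]
For \eqref{p2} we use $\norm{\jb k^{-1}}_{\ell^{p'}(|k|\ge N/8)}\les N^{-4\delta}$. For \eqref{p3} we may assume $|k_1|\ge|k_2|$, and we use
\[
\jb{k_1+k_2}^\delta\les\jb{k_1}^{1/2-\delta}\jb{k_2}^{1/2-\delta}\jb{k_2}^{3\delta-1},\qquad\jb k^{3\delta-1}\in\ell^{p'} .
\]
In particular $\A$ is an algebra, which gives \eqref{p1} for $Y$.

Since $b>1/p'$, we have $X^{1/2,b}\hookrightarrow Z^{1/2}$, and so $Y\hookrightarrow Z^{1/2}$ by \eqref{p1}. Bourgain's estimate \cite{Bour} and H\"older's inequality give
\[
\norm f_{L^4_{t,x}}\les\norm{\jb{\tau+k^2}^{3/8}\tilde f}_{\ell^2_kL^2_\tau}\les\norm f_{X^{1/2,b}} .
\]
By Plancherel's theorem, $|\tilde u|\le\tilde w$ implies $\norm u_{L^4}\le\norm w_{L^4}$. As $\A\hookrightarrow L^\infty_{t,x}$, we get $Y\hookrightarrow L^4_{t,x}$. The other two embeddings follow from the definitions.
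\end{proof}

\subsection{Main nonlinear estimates}
In the next two propositions, $u,u_1,u_2$ are smooth real solutions of \eqref{mBO2} on $[-T,T]$. Their data are $u_0,u_{1,0},u_{2,0}$, and their transforms \eqref{gauge} are $\bv,\bv_1,\bv_2$. We set
\[
\norm{(u,\bv)}_{S_T}=\norm u_{Y_T}+\norm\bv_{\bX^b_T},\qquad L=\max_{i=1,2}\norm{(u_i,\bv_i)}_{S_T}.
\]

\begin{proposition}[Estimates of $u$]\label{estu}
Let $K$ be dyadic and $\varepsilon=KT^\delta+K^{-\delta}$. Then
\begin{align*}
\norm u_{Z_T^{1/2-\delta}}&\le C(\norm{u_0})+\varepsilon\,C(\norm u_{Y_T}),\\
\norm u_{Y_T}&\le C(\norm{u_0})+\varepsilon\,C(\norm u_{Y_T})+C\bigl(\norm u_{Z_T^{1/2-\delta}}+\norm\bv_{\bX_T^b}\bigr),
\end{align*}
where each $C(\cdot)$ is a function of the indicated argument. For differences,
\begin{align*}
\norm{u_1-u_2}_{Z_T^{1/2-\delta}}\le C(L)\bigl[&\norm{u_{1,0}-u_{2,0}}+\varepsilon\norm{u_1-u_2}_{Y_T}\bigr],\\
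\norm{u_1-u_2}_{Y_T}\le C(L)\bigl[&\norm{u_{1,0}-u_{2,0}}+\varepsilon\norm{u_1-u_2}_{Y_T}\\
&+\norm{u_1-u_2}_{Z_T^{1/2-\delta}}+\norm{\bv_1-\bv_2}_{\bX_T^b}\bigr].
\end{align*}
\end{proposition}

\begin{proposition}[Estimates of $\bv$]\label{estv}
We have
\begin{align*}
\norm\bv_{\bX_T^b}&\le C(\norm{u_0})+T^\delta C(\norm{(u,\bv)}_{S_T}),\\
\norm{\bv_1-\bv_2}_{\bX_T^b}&\le C(L)\bigl[\norm{u_{1,0}-u_{2,0}}+T^\delta\norm{(u_1-u_2,\bv_1-\bv_2)}_{S_T}\bigr].
\end{align*}
\end{proposition}

Both proofs use the following estimate.

\begin{proposition}\label{quintic}
For $d=3$ and $d=5$ we have $\norm{f_1\cdots f_d}_{X^{1/2,0}}\les\prod_{j=1}^d\norm{f_j}_Y$.
\end{proposition}

Propositions \ref{estv} and \ref{quintic} are proved in Section \ref{sec4}.

\subsection{Proof of Proposition \ref{estu}}\label{entire}
One definition lets us treat solutions and differences together. A sum $\mathcal P=\sum_d\mathcal P_d$ of real $d$-linear maps between two Banach spaces is \emph{entire of size $a$} if
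\[
\sum_d\norm{\mathcal P_d}r^d\le a\,C(r)\qquad\text{for all }r>0 .
\]
We omit the size when $a=1$. On a ball of radius $r$, such a map is bounded and Lipschitz, with constants of the form $aC(r)$. Bounded multilinear combinations of entire maps are entire, and the sizes multiply.

Our norms are monotone. So if $\mathcal P\preceq\mathcal Q$ and $\mathcal Q$ is entire of size $a$, then so is $\mathcal P$. The same holds for sequences of series indexed by $N$. All our multilinear estimates are proved with absolute values on the Fourier side. Each multilinear term is thus the limit of its finite sums over spatial frequencies, and so it acts locally in time. Consequently the bounds pass to the spaces restricted to $[-T,T]$.

By \eqref{p3} and \eqref{p1},
\begin{equation}\label{Eent}
E:Z^{1/2-\delta}\to\A\quad\text{and}\quad Eu^2:Z^{1/2-\delta}\to Z^\delta\quad\text{are entire.}
\end{equation}

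\smallskip\noindent{\bf 1.} By Proposition \ref{quintic}, the right side of \eqref{low} is entire of size $K$ from $Y$ to $X^{1/2,0}$. Lemma \ref{linear} and \eqref{emb} give
\[
\norm{u_K}_{Y_T}\les\norm{u_0}+KT^\delta\norm u_{Y_T}^3,
\]
and the corresponding bound for differences. The function $u-u_K$ is obtained from $u$ by a bounded multiplier supported in $|k|\ge K$. So
\[
\norm{u-u_K}_{Z_T^{1/2-\delta}}\les K^{-\delta}\norm u_{Y_T}.
\]
This proves the two estimates in $Z_T^{1/2-\delta}$.

\smallskip\noindent{\bf 2.} The operator $(K+|D|)^{-1}$ maps $Z^\delta$ to $Z^1$ with norm $O(K^{-\delta})$. By \eqref{Dmaj}, \eqref{Eent} and \eqref{p1}, the map $D_K:Y\to Y$ is entire of size $K^{-\delta}$.

\smallskip\noindent{\bf 3.} Given $\bv\in\bX^b$, define $f$ by $\tilde f=\sum_N|\widetilde{\Pi_Nv_N}|$. By bounded overlap, $\norm f_{X^{1/2,b}}\les\norm\bv_{\bX^b}$. Since $\overline{G_N}\preceq E$ uniformly in $N$, the definition of $Y$ and \eqref{Eent} show that
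\[
I_K:Z^{1/2-\delta}\times\bX^b\to Y
\]
is entire, uniformly in $K$. Together with \eqref{high} and the first two points, this proves the two estimates in $Y_T$.\qed

\subsection{Proof of Theorem \ref{thm}}
We start from the known theory for regular data.

\begin{lemma}[\cite{MR}; see also \cite{GLM}]\label{smooth}
For every $s\ge1$, equation \eqref{mBO} is locally well-posed in $H^s(\T)$, on a time interval whose length is bounded below in terms of $\norm{u_0}_{H^1}$.
\end{lemma}

The same then holds for \eqref{mBO2}. It is enough to prove the theorem for \eqref{mBO2}. Indeed $\FL^{1/2,p}\hookrightarrow L^2$, and translations act continuously on $\FL^{s,p}$ and on $L^4$.

\smallskip\noindent{\bf Step 1.} \emph{Conditional bounds.}
Let $C(\cdot)$ be a function for which Propositions \ref{estu} and \ref{estv} hold. Put $R_0=2C(R)+2$ and $R_1=R_0+C(R_0)$. Choose $K$ large and then $T$ small, so that $\varepsilon C(2R_1)\le1$. Note that $T^\delta\le\varepsilon$.

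Let $u$ be a smooth solution on $[-T,T]$ with $\norm{u_0}<R$ and $\norm{(u,\bv)}_{S_T}\le2R_1$. Then $\norm u_{Z_T^{1/2-\delta}}$ and $\norm\bv_{\bX_T^b}$ are at most $R_0/2$. Hence $\norm u_{Y_T}\le R_0/2+C(R_0)$. We have shown that
\begin{equation}\label{boot}
\norm{(u,\bv)}_{S_T}\le2R_1\quad\Longrightarrow\quad\norm{(u,\bv)}_{S_T}\le R_1 .
\end{equation}
For two such solutions, let $\Delta=\norm{(u_1-u_2,\bv_1-\bv_2)}_{S_T}$. The three difference estimates combine to give $\Delta\les_R\norm{u_{1,0}-u_{2,0}}+\varepsilon\Delta$. We fix $K$ and $T$, depending only on $p$ and $R$, so that the last term can be absorbed. Then
\begin{equation}\label{lip}
\norm{(u_1-u_2,\bv_1-\bv_2)}_{S_T}\les_R\norm{u_{1,0}-u_{2,0}} .
\end{equation}
Apply \eqref{lip} to $u$ and its translate $u(t,x+h)$, divide by $h$, and let $h\to0$. Since $\FL^{3/2,p}\hookrightarrow H^1$, we get
\begin{equation}\label{H1}
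\sup_{|t|\le T}\norm{u(t)}_{H^1}\les_R\norm{u_0}_{\FL^{3/2,p}} .
\end{equation}

\smallskip\noindent{\bf Step 2.} \emph{Smooth solutions exist on $[-T,T]$.}
Let $u_0$ be smooth with $\norm{u_0}<R$. For $0\le\lambda\le1$ let $u^\lambda$ be the maximal smooth solution with datum $\lambda u_0$. Let $\mathcal I$ be the set of $\lambda$ for which $u^\lambda$ exists on $[-T,T]$ and $\norm{(u^\lambda,\bv^\lambda)}_{S_T}\le R_1$. It contains $0$.

The map $u\mapsto(u,\bv)$ is continuous from $C^1([-T,T];H^4)$ to $S_T$. Indeed, $G_N$ and $Nr_N$ are bounded and Lipschitz on bounded sets, with values in $C^1([-T,T];H^3)$, uniformly in $N$. The latter space embeds in $X_T^{1/2,b}$ by Lemma \ref{linear} and the Hausdorff-Young inequality. By Lemma \ref{smooth} and \eqref{boot}, $\mathcal I$ is therefore open in $[0,1]$.

Suppose that $\lambda_n\in\mathcal I$ and $\lambda_n\to\lambda$. By continuous dependence, $u^\lambda$ obeys the bound \eqref{H1} at all times in $[-T,T]$ at which it exists. By Lemma \ref{smooth} it exists on $[-T,T]$, and by continuity $\lambda\in\mathcal I$. So $\mathcal I=[0,1]$. Thus \eqref{lip} holds for all smooth data in $\mathcal B^{1/2}$.

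\smallskip\noindent{\bf Step 3.} \emph{The case $s=1/2$.}
Smooth data are dense in $\mathcal B^{1/2}$. By \eqref{lip} and \eqref{emb}, the solution map extends uniquely to a Lipschitz map from $\mathcal B^{1/2}$ to $C([-T,T];\FL^{1/2,p})\cap L^4_{t,x}$. Convergence in this space lets us pass to the limit in $2Vu_x=\frac{2\sigma}3(u^3)_x-2\sigma P_c(u^2)u_x$. So the limits solve \eqref{mBO2}.

\smallskip\noindent{\bf Step 4.} \emph{Higher regularity.}
We claim that, for each integer $m\ge0$ and smooth data in $\mathcal B^{1/2}$,
\begin{equation}\label{lipm}
\norm{\partial_x^m(u_1-u_2,\bv_1-\bv_2)}_{S_T}\le C_m\norm{u_{1,0}-u_{2,0}}_{\FL^{m+1/2,p}} .
\end{equation}
Here $C_m$ depends on $p$, $R$, $m$ and a bound for the $\FL^{m+1/2,p}$ norms of the data. The case $m=0$ is \eqref{lip}. Assume the claim up to $m-1$. Applying it to translates bounds $\norm{\partial_x^j(u_i,\bv_i)}_{S_T}$ for $j\le m$.

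Now subtract the identities \eqref{sys}, \eqref{low}, \eqref{high} for the two solutions, and also \eqref{gauge} at $t=0$. The difference of each $d$-linear term is a sum of $d$ terms, each with a difference in one argument. Apply $\partial_x^m$. All the maps commute with translations, so the Leibniz rule holds. The terms in which every derivative falls on the difference are estimated exactly as for $m=0$, with the same constants. They are thus absorbed for the same $K$ and $T$. There are at most $d^{m+1}$ other terms, and they are controlled by the induction hypothesis. The sum over $d$ converges because the maps are entire (Sections \ref{entire} and \ref{last}). This proves \eqref{lipm}, and hence (a) and (b) for $s=m+1/2$.

If $s=m+1/2+\theta$ with $0<\theta<1$, we use
\[
\norm f_{\FL^{s,p}}^p\sim\norm f_{\FL^{m+1/2,p}}^p+\int_0^1\norm{f(\cdot+h)-f}_{\FL^{m+1/2,p}}^p\frac{dh}{h^{1+\theta p}} .
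\]
Let $u_{0,n}\to u_0$ in $\mathcal B^s$. For the data, the integral over $0<h<h_0$ tends to $0$ with $h_0$, uniformly in $n$. By \eqref{lipm} applied to translates, the same is true for the solutions, uniformly in $n$ and $t$. The solutions converge in $C([-T,T];\FL^{m+1/2,p})$, which controls the range $h\ge h_0$. So they converge in $\FL^{s,p}$, uniformly in $t$. Taking smooth $u_{0,n}$ also gives continuity in time. This proves (a) and (b).

\smallskip\noindent{\bf Step 5.} \emph{The defocusing case.}
Local solutions agree on overlapping intervals, being limits of the same smooth solutions. Let $O_n$ be the set of real data in $\FL^{s,p}$ whose solution can be continued to $[-n,n]$ by finitely many applications of (a). It is open, by continuous dependence. If $u_0\in H^{1/2}\cap\FL^{s,p}$, approximate $u_0$ by its Fourier partial sums. By \eqref{cons}, the smooth solutions are bounded in $H^{1/2}\hookrightarrow\FL^{1/2,p}$, uniformly in time and in the approximation. So (a) can be iterated with a fixed time step. Thus the $G_\delta$ set $\bigcap_nO_n$ contains the dense set of data of finite energy.\qed

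\subsection{Proof of Proposition \ref{sharp}}
We compare travelling waves with slightly different speeds, a method used on the line in \cite{BL}. The function $q(x-ct)$ solves \eqref{mBO2} if
\[
(|D|-c)q=2\sigma\bigl(\tfrac13q^3-P_c(q^2)q\bigr).
\]
We work with even functions that have only odd harmonics. Put $q=a(\cos x+g)$, with $g\in H^2$ orthogonal to $\cos x$, and divide the equation by $a$. At $a=0$ and $(c,g)=(1,0)$, the linearization $(\dot c,\dot g)\mapsto-\dot c\cos x+(|D|-1)\dot g$ is an isomorphism onto the corresponding subspace of $H^1$. The implicit function theorem gives $c$ and $g$ as smooth functions of $a^2$ for small $a$. Projecting on $\cos x$ gives $c(a)=1+\frac\sigma2a^2+O(a^4)$. The profiles $q_a$ are smooth, by ellipticity. By scaling,
\[
u_a(t,x)=N^{1/2}q_a\bigl(Nx-N^2c(a)t\bigr)
\]
also solves \eqref{mBO2}.

Fix a small $\nu>0$, and take $a=\nu N^{-1/2-s}$ and $a'=a(1+N^{s-1/2})$. In $\FL^{s,p}$ the two data have norm $O(\nu)$, and their distance is $O(N^{s-1/2})$, which tends to $0$. On the other hand, $N^2|c(a')-c(a)|\sim\nu^2N^{1/2-s}\to\infty$. So at some time $t_N\to0^+$ the $N$-th Fourier coefficients of $u_a$ and $u_{a'}$ have opposite phases. At that time the distance between the solutions is $\gtrsim\nu$.\qed

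\section{Proof of the estimates on $\bv$}\label{sec4}

\subsection{Reduction to counting}
Write $f^+=f$ and $f^-=\bar f$, and fix signs $\iota_1,\dots,\iota_d$. Let $T_m(f_1,\dots,f_d)$ be the multilinear operator with symbol $m(k_1,\dots,k_d)$ applied to $f_1^{\iota_1},\dots,f_d^{\iota_d}$. Put $k=\sum k_j$ and $\Phi=k^2-\sum\iota_jk_j^2$, and define
\[
[m]=\sup_{k,\mu\in\Z}\Bigl(\sum_{k_1+\dots+k_d=k,\ \Phi=\mu}|m|^{p'}\Bigr)^{1/p'} .
\]

\begin{lemma}\label{transfer}
For $d\le5$ we have
\begin{align*}
\norm{T_m(f_1,\dots,f_d)}_{X^{0,0}}&\les[m]\prod_j\norm{f_j}_{X^{0,b-\delta}},\\
\norm{T_m(f_1,\dots,f_d)}_{X^{0,-\delta}}&\les[\jb\Phi^{-\delta}m]\prod_j\norm{f_j}_{X^{0,b}} .
\end{align*}
\end{lemma}

\begin{proof}
Split $f_j$ into pieces with $\tau+k^2\in[l_j,l_j+1)$, $l_j\in\Z$. Since $b-\delta>1/p'$, the sum of the $X^{0,0}$ norms of the pieces is $\les\norm{f_j}_{X^{0,b-\delta}}$. So for the first estimate we may assume that each $f_j$ is a single piece.

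Let $a_j(k_j)$ be the $L^p_\tau$ norm of the Fourier transform of $f_j^{\iota_j}$ at the frequency $k_j$. For fixed $k_1,\dots,k_d$, the convolution in $\tau$ has $L^p$ norm at most $\prod a_j(k_j)$. It is supported within distance $d$ of $-k^2+\Phi+\sum\iota_jl_j$. For fixed $k$, the supports that belong to different values of $\Phi$ have bounded overlap. Hence, by H\"older's inequality,
\[
\norm{T_m}_{X^{0,0}}^p\les\sum_{k,\mu}\Bigl(\sum_{\sum k_j=k,\ \Phi=\mu}|m|\prod_ja_j(k_j)\Bigr)^p\le[m]^p\prod_j\norm{a_j}_{\ell^p}^p .
\]
If $\lambda_j$ is the modulation of $f_j$, the output modulation is $\lambda=\Phi+\sum\iota_j\lambda_j$. So $\jb\lambda^{-\delta}\les\jb\Phi^{-\delta}\prod\jb{\lambda_j}^\delta$, and the second estimate follows from the first.
\end{proof}

We say that $(k_1,\dots,k_d)$ has a \emph{pairing} if $k_i+k_j=0$ and $\iota_i=-\iota_j$ for some $i,j$. The next lemma is a divisor bound that is uniform in the largest frequency. Bounds of this type are used in \cite{GH,DNY}.

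\begin{lemma}\label{count}
Let $\epsilon>0$ and $k,\mu\in\Z$. The number of triples without pairing such that
\[
k_1+k_2+k_3=k,\qquad \iota_1k_1^2+\iota_2k_2^2+\iota_3k_3^2=\mu,\qquad|k_2|,|k_3|\le N,
\]
is $O_\epsilon(N^\epsilon)$, uniformly in $k$ and $\mu$.
\end{lemma}

\begin{proof}
Suppose first that $|k|>10N^2$, and let $n=k_2+k_3$. Then
\[
|\iota_1(k^2-2kn)-\mu|\le n^2+k_2^2+k_3^2\le6N^2<|k|.
\]
This determines $n$, and hence $k_1$. The remaining equation fixes $\iota_2k_2^2+\iota_3(n-k_2)^2$. It has at most two solutions, unless $n=0$ and $\iota_2=-\iota_3$, which is a pairing.

Now let $|k|\le10N^2$. We may assume $|\mu|\les N^4$. If the three signs are equal, then
\[
(3k_1-k)^2+3(k_2-k_3)^2=6|\mu|-2k^2,
\]
and we apply the divisor bound in $\Z[e^{2\pi i/3}]$. Otherwise, relabel so that $\iota_1=\iota_3=-\iota_2$. Then
\[
2(k_1+k_2)(k_2+k_3)=k^2-\iota_1\mu .
\]
The left side is nonzero because there is no pairing. Its two factors determine the triple, so we apply the divisor bound in $\Z$.
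\end{proof}

\subsection{Multilinear estimates}
\begin{proof}[Proof of Proposition \ref{quintic}]
By the definition of $Y$ and \eqref{p1}, it suffices to prove
\[
\norm{f_1^{\iota_1}\cdots f_d^{\iota_d}}_{X^{1/2,0}}\les\prod_j\norm{f_j}_{X^{1/2,b}}
\]
for all signs. Put $\theta=p'/2$, so that $\theta>1/2$. By Lemma \ref{transfer}, we need the finiteness of
\[
\Sigma_d=\sup_{k,\mu,\iota}\ \sum_{\sum k_j=k,\ \sum\iota_jk_j^2=\mu}\Bigl(\frac{\jb k}{\jb{k_1}\cdots\jb{k_d}}\Bigr)^\theta .
\]
Clearly $\Sigma_1\le1$. Removing a paired couple changes neither $k$ nor $\mu$. So the tuples with a pairing contribute $\les\Sigma_{d-2}\sum_n\jb n^{-2\theta}\les\Sigma_{d-2}$.

For the other tuples we may assume $|k_1|\ge\dots\ge|k_d|$, so that $\jb k\les\jb{k_1}$. Localize $\jb{k_j}\sim N_j$ for $j\ge2$. If $d=3$, Lemma \ref{count} bounds the contribution by $N_2^\epsilon(N_2N_3)^{-\theta}$. If $d=5$, we first fix $k_4,k_5$ and then apply the lemma. This gives the bound
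\[
N_2^\epsilon N_4N_5(N_2N_3N_4N_5)^{-\theta}\les N_2^\epsilon(N_2N_3N_4N_5)^{1/2-\theta}.
\]
Both bounds are summable when $\epsilon<\theta-1/2$. Hence $\Sigma_3$ and then $\Sigma_5$ are finite.
\end{proof}

\begin{lemma}\label{cubic}
The following estimates and their trilinear versions hold:
\begin{align}
\norm{W_N(f)}_{X^{0,-\delta}}+N^{-\delta}\norm{W_N(f)}_{X^{0,0}}&\les N\norm f_{X^{0,b}}^3,\label{c1}\\
\norm{H_N(\bv)}_{X^{0,-\delta}}&\les\norm{v_N}_{X^{0,b}}\sum_MM^{1-\delta/2}\norm{v_{\sim M}}_{X^{0,b}}^2 .\label{c2}
\end{align}
\end{lemma}

\begin{proof}
In the variables of \eqref{WN} and \eqref{HN}, $\Phi=2(k-k_1)(k-k_3)$. Both symbols vanish when $\Phi=0$, except possibly at the single point $k_1=k_2=k_3=k$. So, by the divisor bound, the number of contributing triples with given $k$ and $\Phi=\mu$ is $O(\jb\mu^{\delta/2})$. Hence $[m]\les1$ for any symbol $m$ supported on these triples with $|m|\le\jb\Phi^{-\delta/2}$.

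The symbol of $W_N$ is $O(N)$, and $|\Phi|\les N^2$ on its support. So Lemma \ref{transfer} gives \eqref{c1}. The $M$-th term of $H_N$ has symbol $O(M)$, and on its support $|\Phi|=2|k_3-k_2||k_1-k_2|\ge M/2$. Its symbol is therefore $O(M^{1-\delta/2}\jb\Phi^{\delta/2})$, and Lemma \ref{transfer} gives \eqref{c2}.
\end{proof}

\subsection{Proof of Proposition \ref{estv}}\label{last}
We apply Lemma \ref{linear} with $s=0$ to \eqref{sys}, multiply by $N^{1/2}$, and take the $\ell^p$ norm in $N$. By Section \ref{entire}, it suffices to show that the initial datum is an entire function of $u_0$, and that the right side of \eqref{sys} is entire from $Y\times\bX^b$ to $\bX^{-\delta}$.

\smallskip\noindent{\bf 1.} \emph{The datum.} By Lemma \ref{prod} at fixed time,
\[
\Bigl(\sum_NN^{p/2}\norm{g_1\Pi_N(g_2f)}_{\FL^{0,p}}^p\Bigr)^{1/p}\les\norm{g_1}_{\FL^{1,p}}\norm{g_2}_{\FL^{1,p}}\norm f_{\FL^{1/2,p}},
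\]
and $E:\FL^{1/2,p}\to\FL^{1,p}$ is entire. The claim follows from \eqref{Bmaj}.

\smallskip\noindent{\bf 2.} \emph{The term $Q_N$.} We have $\sum_NN^{p/2}\min(1,\jb k/N)^p\les\jb k^{p/2}$. So \eqref{p1} and Proposition \ref{quintic} give
\[
\bigl\|\bigl(g_1\Lambda_N(g_2f_1\cdots f_5)\bigr)_N\bigr\|_{\bX^0}\les\norm{g_1}_\A\norm{g_2}_\A\prod_{j=1}^5\norm{f_j}_Y .
\]
By Proposition \ref{eqv} and \eqref{Eent}, $u\mapsto(Q_N(u))_N$ is entire from $Y$ to $\bX^0\hookrightarrow\bX^{-\delta}$.

\smallskip\noindent{\bf 3.} \emph{The terms $W_N$ and $H_N$.} Let
\[
y_N=N^{1/2}\sum_{2^{-11}N\le M\le2^{11}N}\norm{v_M}_{X^{0,b}},
\]
so that $\norm y_{\ell^\infty}\le\norm y_{\ell^p}\les\norm\bv_{\bX^b}$. Lemma \ref{cubic} gives
\[
N^{1/2}\norm{W_N(v_{\sim N})+H_N(\bv)}_{X^{0,-\delta}}\les y_N^3+y_N\sum_MM^{-\delta/2}y_M^2\les y_N\norm y_{\ell^\infty}^2 .
\]
The same computation with three different arguments shows that these terms are bounded trilinear maps from $\bX^b$ to $\bX^{-\delta}$.

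\smallskip\noindent{\bf 4.} \emph{The term $J_N$.} By \eqref{p1}, \eqref{p2} and \eqref{c1},
\[
N^{1/2}\bigl\|g_1\Pi_{<N/8}\bigl[(\Pi_{\ge N/8}g_2)W_N(v_{\sim N})\bigr]\bigr\|_{X^{0,0}}\les N^{-3\delta}\norm{g_1}_\A\norm{g_2}_\A\,y_N^3,
\]
and likewise for the trilinear version. Since $G_N,\overline{G_N}\preceq E$ uniformly in $N$, it follows from \eqref{JN} and \eqref{Eent} that $(J_N)_N$ is entire from $Y\times\bX^b$ to $\bX^0$. This proves Proposition \ref{estv}, and with it Theorem \ref{thm}.\qed

\end{document}
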